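\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}

\title{Harder-Narasimhan filtration of a game by a single descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chen and Jeannin on
the existence and uniqueness of the Harder-Narasimhan filtration of a game on
a bounded lattice. Starting from the greatest element, one repeatedly descends
to an element which is maximal among those where the game has a strictly
larger value. The elements visited form the filtration, and no maximal
destabilizing element has to be constructed. As a by-product, we weaken the
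descending chain hypothesis and extend uniqueness to partially ordered
pay-offs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Harder and Narasimhan \cite{HN}, a vector bundle on a regular
projective curve is, in exactly one way, a successive extension of semi-stable
bundles of strictly decreasing slopes. Rudakov \cite{Ru} and Bridgeland
\cite{Br} carried this result over to abelian categories. Chen and Moriwaki
\cite[Theorem 4.3.58]{CM} found a version for adelic vector bundles, where the
degree need not be additive and the minimal slope takes over the role of the
slope. Li \cite{Li1} gave an axiomatic treatment of that version under
ascending and descending chain conditions. Chen and Jeannin \cite{CJ} then
relaxed the descending condition and recast the theory in terms of a game,
which we now recall.

Fix a bounded lattice $(\mathscr L,\leqslant)$, with extreme elements
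$\bot\neq\top$, and a complete lattice $(S,\leqslant)$. A \emph{pay-off
function} $\mu$ assigns an element $\mu(a,b)$ of $S$ to each pair $a<b$ in
$\mathscr L$. In the game on an interval $[x,y]$, where $x<y$, Alice chooses
$a$ and wants a small pay-off; Bob answers with $b>a$ and wants a large one.
This leads to the quantities
\[
\mu_{\max}(a,y):=\sup_{a<b\leqslant y}\mu(a,b),\qquad
\mu_A(x,y):=\inf_{x\leqslant a<y}\mu_{\max}(a,y).
\]
The game on $[x,y]$ is called \emph{semi-stable} if no $y'$ with
$x<y'\leqslant y$ satisfies $\mu_A(x,y')>\mu_A(x,y)$. By a
\emph{Harder-Narasimhan filtration} of $\mu$ we mean a finite chain
\[\bot=a_0<a_1<\ldots<a_n=\top\]
such that the game on each $[a_{i-1},a_i]$ is semi-stable and
\[\mu_A(a_0,a_1)>\ldots>\mu_A(a_{n-1},a_n).\]
The purpose of this article is to give a simpler proof of the main result of
\cite{CJ}.

\begin{theo}[{Chen and Jeannin \cite[Theorem 1.1]{CJ}}]\label{Thm: main}
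Suppose that $S$ is totally ordered and that the following hold.
\begin{enumerate}[label=\rm(\alph*)]
\item The function $\mu$ is \emph{convex}: $\mu(x\wedge y,x)\leqslant
\mu(y,x\vee y)$ whenever $x\not\leqslant y$.
\item There is no infinite strictly increasing sequence in $\mathscr L$.
\item For every $a\in\mathscr L$, there is no infinite sequence
$x_0>x_1>\ldots$ of elements $>a$ along which $\mu_A(a,x_k)$ strictly
increases.
\end{enumerate}
Then $\mu$ has one and only one Harder-Narasimhan filtration.
\end{theo}

The proof in \cite{CJ} follows the classic pattern. One first shows that there
is a maximal destabilizing element $a_1$, that is, a greatest element among
those which maximize $\mu_A(\bot,\cdot)$, and one then starts again on
$[a_1,\top]$. The only other proof of the full statement that we know of is the
formalization of Yuan \cite{Yu}, which also iterates this step.

Our observation is that most of this work can be omitted. To find $a_1$, Chen
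and Jeannin use an auxiliary decreasing sequence, of which they keep a single
term (see the proof of \cite[Proposition 3.4]{CJ}). \emph{That sequence is
already the whole filtration.} Moreover, this can be checked directly, without
knowing that $\mu_A(\bot,\cdot)$ has a maximum. The argument needs (c) only for
$a=\bot$, and it uses the total order of $S$ at a single point. It therefore
proves somewhat more than Theorem \ref{Thm: main}; see Theorem
\ref{Thm: partial}.

The second section contains the one lemma that we need. In the third section,
we deduce Theorem \ref{Thm: main} from it and then treat partially ordered
pay-offs. These two sections rely on no outside result. The fourth section
compares the proof with earlier ones.

\section{The value function of a game}

Throughout this section and the next, $\mu$ is a convex pay-off function. The
complete lattice $S$ is not supposed to be totally ordered unless we say so.

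\subsection{Notation}

We adjoin to $S$ a new element $\omega$, strictly greater than every element
of $S$ (including the greatest one). It only serves to avoid treating $\bot$
separately.

\begin{defi}
The \emph{value function} $v:\mathscr L\rightarrow S\cup\{\omega\}$ is given by
$v(\bot):=\omega$ and
\[v(z):=\mu_A(\bot,z)=\inf_{a<z}\mu_{\max}(a,z)\qquad\text{for }z\neq\bot.\]
For $z\neq\bot$, we put
\[D(z):=\{x\in\mathscr L\mid x\leqslant z,\ v(x)>v(z)\}.\]
This set contains $\bot$ and does not contain $z$.
\end{defi}

\subsection{Consequences of convexity}

The inequalities below are special cases of \cite[Lemma 2.4 and Proposition
2.6]{CJ}. We prove them in full.

\begin{lemm}\label{Lem: convexity}
Let $w<z$ and $x\leqslant z$ in $\mathscr L$.
\begin{enumerate}[label=\rm(\arabic*)]
\item If $x\not\leqslant w$, then $v(x)\leqslant\mu_{\max}(w,z)$.
\item If $w\vee x=z$, then $v(x)\leqslant\mu_A(w,z)$.
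\item One has $\inf\{v(w),\mu_A(w,z)\}\leqslant v(z)\leqslant\mu_A(w,z)$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Since $x\wedge w<x$, one has $v(x)\leqslant\mu_{\max}(x\wedge w,x)$. If
$x\wedge w<b\leqslant x$, then $b\wedge w=x\wedge w$, so $b\not\leqslant w$,
and convexity gives
\[\mu(x\wedge w,b)=\mu(b\wedge w,b)\leqslant\mu(w,b\vee w)
\leqslant\mu_{\max}(w,z).\]
Hence $\mu_{\max}(x\wedge w,x)\leqslant\mu_{\max}(w,z)$.

(2) Every $a$ with $w\leqslant a<z=w\vee x$ satisfies $x\not\leqslant a$, and
so $v(x)\leqslant\mu_{\max}(a,z)$ by (1).

(3) Let $a<z$. If $w\leqslant a$, then $\mu_{\max}(a,z)\geqslant\mu_A(w,z)$ by
definition. Otherwise $\mu_{\max}(a,z)\geqslant v(w)$ by (1). This proves the
first inequality. The second holds because the infimum defining $v(z)$ is
taken over a set containing the one which defines $\mu_A(w,z)$.
\end{proof}

\section{Descent and Harder-Narasimhan filtration}

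Theorem \ref{Thm: main} follows from Propositions \ref{Pro: existence} and
\ref{Pro: uniqueness} below. We write (c$_\bot$) for the case $a=\bot$ of
condition (c).

\subsection{Existence}

\begin{prop}\label{Pro: existence}
If $S$ is totally ordered and conditions \textup{(b)} and
\textup{(c$_\bot$)} hold, then $\mu$ has a Harder-Narasimhan filtration.
\end{prop}

\begin{proof}
Start from $z=\top$ and, as long as $z\neq\bot$, replace $z$ by a maximal
element of $D(z)$, which exists by (b). At each step $z$ strictly decreases and
$v(z)$ strictly increases. By (c$_\bot$), we reach $\bot$ after finitely many
steps. Number the elements visited as
\[\bot=a_0<a_1<\ldots<a_n=\top.\]
Thus $a_{i-1}$ is maximal in $D(a_i)$, and $v(a_0)>v(a_1)>\ldots>v(a_n)$.

Let $1\leqslant i\leqslant n$ and $a_{i-1}<y\leqslant a_i$. By maximality,
$y\notin D(a_i)$, that is,
\begin{equation}\label{Equ: maximality}
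v(y)\not>v(a_i).
\end{equation}
Since $v(a_{i-1})>v(a_i)$, it follows that
\begin{equation}\label{Equ: drop}
v(a_{i-1})\not\leqslant v(y).
\end{equation}
As $S$ is totally ordered, Lemma \ref{Lem: convexity} (3) reads
\[\min\{v(a_{i-1}),\mu_A(a_{i-1},y)\}\leqslant v(y)\leqslant\mu_A(a_{i-1},y).\]
By \eqref{Equ: drop} the minimum is not $v(a_{i-1})$, and therefore
\begin{equation}\label{Equ: base point}
\mu_A(a_{i-1},y)=v(y).
\end{equation}
In particular $\mu_A(a_{i-1},a_i)=v(a_i)$, which strictly decreases with $i$.
Finally, \eqref{Equ: maximality} now says that
$\mu_A(a_{i-1},y)\not>\mu_A(a_{i-1},a_i)$, so the game on $[a_{i-1},a_i]$ is
semi-stable.
\end{proof}

\subsection{Uniqueness}

Here we need neither a chain condition nor a total order.

\begin{prop}\label{Pro: uniqueness}
If $\bot=a_0<\ldots<a_n=\top$ is any Harder-Narasimhan filtration of $\mu$,
then $a_{i-1}$ is the greatest element of $D(a_i)$ for
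$1\leqslant i\leqslant n$. Consequently, $\mu$ has at most one
Harder-Narasimhan filtration.
\end{prop}

\begin{proof}
Put $s_0=\omega$ and $s_i=\mu_A(a_{i-1},a_i)$ for $i\geqslant 1$, so that
$s_0>s_1>\ldots>s_n$. One has $v(a_0)=s_0$. If $v(a_{i-1})=s_{i-1}$, then Lemma
\ref{Lem: convexity} (3) gives
\[s_i=\inf\{s_{i-1},s_i\}\leqslant v(a_i)\leqslant s_i.\]
Hence $v(a_i)=s_i$ for all $i$, and so $a_{i-1}\in D(a_i)$.

If some $x\in D(a_i)$ satisfied $x\not\leqslant a_{i-1}$, we would have
$a_{i-1}<a_{i-1}\vee x\leqslant a_i$ and, by Lemma \ref{Lem: convexity} (2),
\[\mu_A(a_{i-1},a_{i-1}\vee x)\geqslant v(x)>v(a_i)=\mu_A(a_{i-1},a_i).\]
This is excluded by the semi-stability of the game on $[a_{i-1},a_i]$. So
$a_{i-1}$ is the greatest element of $D(a_i)$. Starting from $\top$, each term
of the filtration thus determines the one below it.
\end{proof}

This completes the proof of Theorem \ref{Thm: main}.

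\subsection{Partially ordered pay-offs}

Chen and Jeannin also have an existence result when $S$ is not totally ordered
\cite[\S3.3]{CJ}. Assuming (a), (b), (c) and that all the infima $\mu_A(x,y)$
are attained, they obtain a chain with semi-stable steps such that
$\mu_A(a_{i-1},a_i)\not\leqslant\mu_A(a_i,a_{i+1})$. The descent also yields
such a chain, which we do not claim to be the same as theirs. It has the
stronger property that $\not\leqslant$ can be replaced by $>$, and this
property makes it unique.

\begin{theo}\label{Thm: partial}
Let $S$ be a complete lattice, and assume \textup{(a)}, \textup{(b)} and
\textup{(c$_\bot$)}. Suppose either that $S$ is totally ordered, or that for
each $y\neq\bot$ there is an $a<y$ with $v(y)=\mu_{\max}(a,y)$. Then $\mu$ has
one and only one Harder-Narasimhan filtration.
\end{theo}

\begin{proof}
Only existence in the second case remains to be shown. In the proof of
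Proposition \ref{Pro: existence}, the total order served only to pass from
\eqref{Equ: drop} to \eqref{Equ: base point}. To do this now, choose $a<y$ with
$v(y)=\mu_{\max}(a,y)$. Then \eqref{Equ: drop} and Lemma
\ref{Lem: convexity} (1) force $a_{i-1}\leqslant a$, so that
$\mu_A(a_{i-1},y)\leqslant\mu_{\max}(a,y)=v(y)$. The opposite inequality is
part of Lemma \ref{Lem: convexity} (3).
\end{proof}

\begin{exem}
The last hypothesis of Theorem \ref{Thm: partial} cannot simply be dropped. Let
$\mathscr L$ be the chain $\bot<x<\top$, let $S$ be the lattice of subsets of
$\{1,2\}$, and put
\[\mu(\bot,x)=\mu(\bot,\top)=\{1\},\qquad\mu(x,\top)=\{2\}.\]
Conditions (a), (b) and (c) hold since $\mathscr L$ is a finite chain. The game
on $[\bot,\top]$ is not semi-stable, because $v(x)=\{1\}$ and
$v(\top)=\varnothing$. The two steps of $\bot<x<\top$ have the incomparable
values $\{1\}$ and $\{2\}$. So there is no Harder-Narasimhan filtration in the
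sense of the introduction.
\end{exem}

\section{Comparison with earlier proofs}

\subsection{The proof of Chen and Jeannin}

Both proofs begin with the inequalities of Lemma \ref{Lem: convexity}, which
\cite{CJ} needs with an arbitrary base point in place of $\bot$. The existence
proof of \cite{CJ} then has five stages:
\begin{enumerate}[label=\rm(\roman*)]
\item a lower bound for $\mu_A(u,x\vee y)$ in terms of $\mu_A(u,x)$ and
$\mu_A(u,y)$ (Proposition 2.8);
\item the construction of a decreasing sequence from $\top$ to $\bot$ (first
half of the proof of Proposition 3.4);
\item an induction along this sequence, based on (i), showing that its last
term before $\bot$ is a maximal destabilizing element (second half of the same
proof);
\item a study of the set of such elements and of the games below and above them
(Propositions 3.7 and 3.8);
\item a second recursion, with its own termination argument, which repeats
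(ii)--(iv) on $[a_1,\top]$, $[a_2,\top]$, and so on (Definition 3.9).
\end{enumerate}
We perform stage (ii), once, and replace the other four by the identity
\eqref{Equ: base point}. This identity is recorded in
\cite[Definition 3.9]{CJ} as a property of the finished filtration. Here it
comes straight from the maximality of $a_{i-1}$ in $D(a_i)$, and it gives
semi-stability and the decrease of the values together. Since the descent is
never restarted from another base point, condition (c) is needed only at
$\bot$.

Our uniqueness proof, like that of \cite[Theorem 3.10]{CJ}, plays Lemma
\ref{Lem: convexity} (2) against semi-stability. It does not, however, compare
the given filtration with a previously constructed one, and so it too is free
of stages (i), (iii), (iv) and (v).

\subsection{Other constructions}

The idea of building a Harder-Narasimhan filtration from the top is not new.
Bridgeland \cite[Proposition 2.4]{Br}, strengthening a result of Rudakov
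\cite{Ru}, does so for an additive stability function on an abelian category.
He first proves that maximally destabilizing quotients exist and then passes to
their successive kernels. Li \cite{Li2} builds coprimary filtrations from the
top by taking kernels of localization maps. In Proposition
\ref{Pro: existence}, the part of these kernels is played by a maximal element
of $D(z)$, whose existence is immediate from (b).

The description of $a_{i-1}$ in Proposition \ref{Pro: uniqueness} is a lattice
counterpart of the $\mathbb R$-filtration of Chen and Moriwaki
\cite[\S4.3]{CM}, whose term of index $t$ is the sum of the subspaces of
minimal slope at least $t$.

\end{document}
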